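\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\rd}{\mathbb R^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gs}{G^s_{\rm ap}}
\newcommand{\CA}{C_{\rm ap}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G^s}
\newcommand{\cH}{\mathcal H^s}
\newcommand{\cK}{\mathcal K}
\newcommand{\sS}{\mathscr S}

\title[Sharp Gevrey regularity for a.p. operators]{Sharp Gevrey regularity for almost periodic pseudodifferential operators}
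\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider almost periodic pseudodifferential operators of type $(\rho,\delta)$ whose symbols have Gevrey order $\sigma\geq1$ in the space variable. They are all continuous on the almost periodic Gevrey space $\Gs(\rd)$ if and only if $s(1-\delta)\geq\sigma$. The formally hypoelliptic ones are all $\Gs$-regular if and only if, in addition, $\delta<\rho$. This extends theorems of Oliaro, Rodino and Wahlberg for $\delta=0$ to the optimal range. We also treat solutions in the whole dual of $\Gs(\rd)$, where regularity holds under a necessary condition on the low frequencies. For $d\geq2$ this condition can be omitted exactly when the operator is invertible. The results apply to hypoelliptic differential operators of constant strength with coefficients in $\Gs(\rd)$, for every $s\geq1$.
\end{abstract}

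\maketitle

\section{Introduction}

A pseudodifferential operator on $\rd$ is called almost periodic (a.p.) when its symbol $a(x,\xi)\in S^m_{\rho,\delta}$ is almost periodic in $x$. The smooth theory goes back to Coburn, Moyer and Singer \cite{CMS} and to Shubin \cite{Sh74,Sh78,Sh79}. For $0\leq\delta<\rho\leq1$ it provides a parametrix whenever $a$ is formally hypoelliptic, that is,
\begin{equation}\label{hypo}
|a(x,\xi)|\geq c\eabs\xi^{m_0},\qquad
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}|a(x,\xi)|\eabs\xi^{\delta|\alpha|-\rho|\beta|}
\end{equation}
for $x\in\rd$ and $|\xi|\geq r_0$, with some $c,r_0>0$. Shubin also observed that elliptic regularity does not hold in its usual form for Besicovitch a.p.\ solutions \cite{Sh74}.

The Gevrey theory is due to Oliaro, Rodino and Wahlberg \cite{ORW}. For $s\geq1$ they introduced the space $\Gs=\Gs(\rd)$ of a.p.\ functions such that
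\begin{equation}\label{gevrey}
\|f\|_{s,h}=\sup_\alpha h^{-|\alpha|}(\alpha!)^{-s}\|\partial^\alpha f\|_\infty<\infty
\end{equation}
for some $h>0$. Their solutions lie in $W^1_{s,0}$, where $W^p_{s,0}$ is the space of Bohr--Fourier series with
$$
\sum_{\xi\in\rd}e^{-\ep|\xi|^{1/s}}|\wh f_\xi|^p<\infty\quad\text{for every }\ep>0.
$$
Their symbols have Gevrey order $s(\rho-\delta)\geq1$ in $x$ and satisfy estimates of analytic type in $\xi$. For $\delta=0$ they proved that $A=a(x,D)$ is continuous on $\Gs$, and that a Gevrey form of \eqref{hypo} yields
\begin{equation}\label{regularity}
f\in W^1_{s,0},\quad Af\in\Gs\quad\Longrightarrow\quad f\in\Gs
\end{equation}
\cite[Proposition 4.4 and Corollary 5.13]{ORW}. They deduced \eqref{regularity} for $s$-hypoelliptic operators of uniformly constant strength with analytic coefficients \cite[Theorem 6.4]{ORW}. They left open the case $\delta>0$, and did not treat solutions in the whole dual $(\Gs)'$.

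In this paper we determine for which parameters, and for which $f$, such results hold. Throughout,
$$
0<\rho\leq1,\qquad 0\leq\delta\leq\rho,\qquad\delta<1,\qquad s\geq1.
$$
We consider a.p.\ symbols $a\in S^m_{\rho,\delta}$ such that, for some $\sigma\geq1$,
\begin{equation}\label{absolute}
|\partial_x^\alpha a(x,\xi)|\leq C^{1+|\alpha|}(\alpha!)^\sigma\eabs\xi^{m+\delta|\alpha|},\qquad x,\xi\in\rd.
\end{equation}
No Gevrey condition is imposed on derivatives involving $\xi$. We prove that $A$ is continuous on $\Gs$ if
\begin{equation}\label{range}
s(1-\delta)\geq\sigma.
\end{equation}
If moreover $\delta<\rho$ and the smooth condition \eqref{hypo} holds, then $A$ has a Gevrey parametrix and satisfies \eqref{regularity}. Only in the limiting case $s(1-\delta)=\sigma=1$ do we also need
\begin{equation}\label{relative}
|\partial_x^\alpha a(x,\xi)|\leq C^{|\alpha|}(\alpha!)^\sigma|a(x,\xi)|\eabs\xi^{\delta|\alpha|},\qquad|\xi|\geq r_0,
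\end{equation}
which is among the hypotheses of \cite{ORW}. Examples show that \eqref{range}, the inequality $\delta<\rho$, and \eqref{relative} in the limiting case are all indispensable (Theorem \ref{sharp}). For the symbol classes of \cite{ORW} with index $t$, continuity and regularity in $\Gs$ hold exactly when $s\geq t(\rho-\delta)/(1-\delta)$. This includes $s=t$ for all $\delta<\rho$, and smaller values of $s$ if $\rho<1$.

Next we replace $W^1_{s,0}$ by the dual space. For $A$ as above there is a cut-off function $\varphi\in C_c^\infty(\rd)$ such that, for every $f\in(\Gs)'$,
$$
f\in\Gs\quad\Longleftrightarrow\quad Af\in\Gs\ \text{ and }\ \varphi(D)f\text{ is uniformly almost periodic}
$$
(Theorem \ref{lowfreq}). The condition on $\varphi(D)f$ can be omitted if and only if
\begin{equation}\label{lower}
\|u\|_{L^2}\leq C\|Au\|_{H^N},\qquad u\in\sS(\rd),
\end{equation}
for some $C,N\geq0$. If \eqref{lower} fails, then \eqref{regularity} becomes false when $W^1_{s,0}$ is replaced by $W^p_{s,0}$, for any $1<p\leq2$ (Theorem \ref{dual}). For $d\geq2$, regularity in $(\Gs)'$ is equivalent both to surjectivity and to invertibility of $A$ on $\Gs$ (Theorem \ref{invertible}). This last statement can fail for $d=1$.

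For formally hypoelliptic differential operators with coefficients in $\Gs$ and $\delta<\rho$, all these conclusions hold when $s(1-\delta)\geq1$, which is again sharp. In particular the constant strength theorem holds for every $s\geq1$ with coefficients in $\Gs$, whatever the local index of hypoellipticity.

The number $\sigma/(1-\delta)$ is familiar from the local theory. There the index $\sigma/(\rho-\delta)$ of Hashimoto, Matsuzawa and Morimoto \cite{HMM} was improved to $\max(1/\rho,\sigma/(1-\delta))$ by Taniguchi \cite{Tan} and Matsuzawa \cite{Mat}, under Gevrey estimates in both variables. Our Definition \ref{admissible} is modelled on the $x$-estimates in \cite{Tan}, which are attributed there to C.~Iwasaki. Morisse \cite{Mor} uses \eqref{range} for continuity on $L^2$-based Gevrey spaces. On the torus, symbols analytic in $x$ alone and their global hypoellipticity were studied by Chinni and Cordaro \cite{CC}. Local estimates do not decide membership in $\Gs$, cf.\ \cite[Example 3.1]{ORW}, and the obstruction at low frequencies occurs neither locally nor on the torus. Relations between lower bounds and invertibility of a.p.\ operators in different spaces are known from Muhamadiev \cite{Muh}, Shubin \cite{Sh78} and Kurbatov \cite{Kur}. The new point in Theorems \ref{dual} and \ref{invertible} is that regularity alone forces these properties.

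The paper is arranged as follows. Section \ref{secprel} recalls the smooth theory, and Section \ref{secspace} describes $\Gs$ by a decomposition of the frequency space. In Section \ref{secop} we identify the Gevrey operators as those whose matrices in this decomposition decay exponentially off the diagonal. This takes the place of the formal sums of \cite{ORW} in the parametrix construction of Section \ref{secpar}. Section \ref{secdual} concerns the dual space and Section \ref{secdiff} differential operators.

\section{Preliminaries on almost periodic functions and operators}\label{secprel}

We write $e_\xi(x)=e^{i\xi\cdot x}$, $D=-i\partial$ and $\eabs\xi=(1+|\xi|^2)^{1/2}$. This differs from \cite{ORW} by a rescaling of $\xi$. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means comparability up to such constants.

Let $\CA$ be the uniform closure of the trigonometric polynomials, and $\CA^\infty$ the space of functions with all derivatives in $\CA$. By Bochner's criterion, a bounded continuous function is in $\CA$ exactly when its translates are uniformly precompact. With $\mathscr M$ the mean value, we set $(f,g)_B=\mathscr M(f\overline g)$ and $\wh f_\xi=(f,e_\xi)_B$. Each $f\in\CA$ is the uniform limit of its Bochner--Fej\'er polynomials, which are averages of translates of $f$. See \cite{Sh78}. An operator norm $\|\cdot\|$ without subscript is taken on $\CA$.

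Fix $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|\xi|\leq1/2$, and put $\chi_r=\chi(D/r)$. The spectrum of a bounded function is the support of its Fourier transform. If the spectrum of $g$ lies in $\{|\xi|\leq r\}$, Bernstein's inequality gives $\|\partial^\alpha g\|_\infty\leq r^{|\alpha|}\|g\|_\infty$. We need the following classical converse, with control of the constant.

\begin{lem}\label{jackson}
There is $C$ such that for all $r>0$, $n\geq0$ and $g\in C_b^\infty(\rd)$,
$$
\|g-\chi_rg\|_\infty\leq C^{n+1}r^{-n}\max_{|\alpha|=n}\|\partial^\alpha g\|_\infty.
$$
\end{lem}

\begin{proof}
The symbols $\mu_l(\xi)=(1-\chi(4\xi))\xi_l|\xi|^{-2}$ have order $-1$, so they are Fourier transforms of integrable functions. If $v$ has spectrum in $\{|\xi|\geq r/2\}$, then $v=r^{-1}\sum_l\mu_l(D/r)D_lv$. Apply this $n$ times, starting with $v=g-\chi_rg$.
\end{proof}

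The lemma also estimates $\mu(D)g$ when $\mu(D)$ is bounded on $L^\infty$ and $\mu=0$ for $|\xi|<r$, since then $\mu(D)g=\mu(D)(g-\chi_rg)$.

Let $APS^m_{\rho,\delta}$ consist of the symbols with $a(\cdot,\xi)\in\CA$ for each $\xi$ and
$$
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}\eabs\xi^{m+\delta|\alpha|-\rho|\beta|},\qquad x,\xi\in\rd.
$$
As in \cite{ORW}, all Gevrey symbol classes are understood as subclasses of these. Let $\cL^m$ be the corresponding space of operators $a(x,D)$, and put $\cL=\bigcup_m\cL^m$ and $\cL^{-\infty}=\bigcap_m\cL^m$. Amplitudes $a(x,y,\xi)$ are defined in the same way with $(x,y)$ in place of $x$. They give operators in $\cL^m$ through the oscillatory integral
$$
Af(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}a(x,y,\xi)f(y)\,dy\,d\xi.
$$

We use the following standard facts \cite{Hor,Kum,Sh78}. The space $\cL$ is an algebra closed under formal adjoints. Orders add under composition, which is continuous in the symbol topologies. An operator $A=a(x,D)\in\cL^m$ is continuous on $\sS$, $\sS'$ and $\CA^\infty$, and from $H^{t+m}(\rd)$ to $H^t(\rd)$. It satisfies
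$$
Ae_\xi=a(\cdot,\xi)e_\xi,\qquad(Af,g)_B=(f,A^*g)_B\quad(f,g\in\CA^\infty).
$$
If $m<-d$, its kernel satisfies
\begin{equation}\label{kernel}
|\cK_A(x,y)|\leq C_N\eabs{x-y}^{-N}
\end{equation}
for all $N$, where $C_N$ is a seminorm of $a$. Then $A$ is bounded on $\CA$ and on $L^q$, $1\leq q\leq\infty$. Finally, suppose that $\delta<\rho$ and \eqref{hypo} holds, and put $\theta(\xi)=1-\chi(\xi/(4r_0))$. Then $b=\theta/a\in APS^{-m_0}_{\rho,\delta}$ and
\begin{equation}\label{first}
I-b(x,D)A\in\cL^{\delta-\rho},\qquad I-Ab(x,D)\in\cL^{\delta-\rho}.
\end{equation}
This holds uniformly for bounded families of symbols that satisfy \eqref{hypo} uniformly.

For $t\in\rd$ let $A^{(t)}$ have the symbol $a(x+t,\xi)$. If $a\in APS^m_{\rho,\delta}$, then
\begin{equation}\label{precompact}
\{a(\cdot+t,\cdot):t\in\rd\}\ \text{ is precompact in }S^{m'}_{\rho,\delta}\text{ for }m'>m.
\end{equation}
Indeed, by Bochner's criterion any sequence of translates has a subsequence along which each derivative converges uniformly in $x$ at each rational $\xi$. Equicontinuity handles the remaining $\xi$ in a compact set, and $m'>m$ handles large $\xi$.

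\begin{lem}\label{beals}
If $T-I\in\cL$ has negative order and $T$ is invertible on $L^2$, then $T^{-1}\in\cL^0$.
\end{lem}

\begin{proof}
By the theorem of Beals and Ueberberg \cite{Bea,Ueb}, an operator with symbol in $S^0_{\rho,\delta}$ that is invertible on $L^2$ has an inverse with symbol in $S^0_{\rho,\delta}$. For $S=T^{-1}$ we have
$$
S^{(t)}-S^{(t')}=S^{(t)}(T^{(t')}-T^{(t)})S^{(t')}.
$$
By \eqref{precompact} the translates of the symbol of $S$ are therefore precompact in $S^0_{\rho,\delta}$, and Bochner's criterion applies.
\end{proof}

\section{A frequency decomposition of almost periodic Gevrey functions}\label{secspace}

We give $\Gs$ the inductive limit topology of the Banach spaces defined by \eqref{gevrey}. Its geometry on the frequency side is described by the diffeomorphism
$$
\Phi(\xi)=\eabs\xi^{1/s-1}\xi
$$
of $\rd$, which satisfies $\eabs{\Phi(\xi)}\asymp\eabs\xi^{1/s}$.

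\begin{lem}\label{geometry}
If $\tau=|\Phi(\xi)-\Phi(\eta)|$, then $|\xi-\eta|\asymp\tau(\tau+\eabs\xi^{1/s})^{s-1}$.
\end{lem}

\begin{proof}
Put $z=\max(\eabs\xi,\eabs\eta)$. Since $z^{1/s}\asymp\tau+\eabs\xi^{1/s}$, we must prove $\tau\asymp z^{1/s-1}|\xi-\eta|$. The matrix $\Phi'(\zeta)$ is symmetric, with eigenvalues between $s^{-1}\eabs\zeta^{1/s-1}$ and $\eabs\zeta^{1/s-1}$. Integration along the segment from $\eta$ to $\xi$ gives the lower bound for $\tau$, and also the upper bound when $|\xi-\eta|\leq z/2$. Otherwise $\tau\leq2z^{1/s}\leq4z^{1/s-1}|\xi-\eta|$.
\end{proof}

Choose $0\leq\psi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one, and set
$$
\psi_j(\xi)=\psi(\Phi(\xi)-j),\qquad\Pi_j=\psi_j(D),\qquad j\in\mathbb Z^d.
$$
This is the decomposition underlying the $\alpha$-modulation spaces with $\alpha=1-1/s$, cf.\ \cite{Gro}. On $\supp\psi_j$ we have $\eabs\xi\asymp\eabs j^s$. With $r_j=\eabs j^{s-1}\geq1$, this support has diameter at most $Cr_j$, and $|\partial^\beta\psi_j|\leq C_\beta r_j^{-|\beta|}$. Hence the convolution kernel $\check\psi_j$ of $\Pi_j$ satisfies
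\begin{equation}\label{uniform}
\sup_j\int\eabs x^N|\check\psi_j(x)|\,dx<\infty\quad\text{for every }N.
\end{equation}
Write $l\sim l'$ if $\max_i|l_i-l'_i|\leq1$. By Lemma \ref{jackson} and comparison of Fourier coefficients,
\begin{equation}\label{resolution}
f=\sum_l\Pi_lf=\sum_{l\sim l'}\Pi_l\Pi_{l'}f,\qquad f\in\CA^\infty,
\end{equation}
with convergence in $\CA^\infty$. For $\ep>0$ let $X_\ep$ be the Banach space of $f\in\CA$ such that
$$
\|f\|_{X_\ep}=\sup_je^{\ep|j|}\|\Pi_jf\|_\infty<\infty.
$$

\begin{lem}\label{spaces}
$\Gs$ is the inductive limit of the spaces $X_\ep$, $\ep>0$.
\end{lem}

\begin{proof}
For large $|j|$, $\psi_j$ vanishes when $|\xi|<c|j|^s$. Thus Lemma \ref{jackson} gives
$$
\|\Pi_jf\|_\infty\leq C(C_hn/|j|)^{sn}\|f\|_{s,h}.
$$
Taking $n=\lfloor|j|/(eC_h)\rfloor$, we bound $\|f\|_{X_\ep}$ by a multiple of $\|f\|_{s,h}$, for some $\ep=\ep(h)$. Conversely, for $f\in X_\ep$ and $|\alpha|=n$, Bernstein's inequality gives
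$$
\|\partial^\alpha f\|_\infty\leq\sum_j(C\eabs j^s)^ne^{-\ep|j|}\|f\|_{X_\ep}\leq C_\ep^{n+1}(n!)^s\|f\|_{X_\ep},
$$
and $n!\leq d^n\alpha!$.
\end{proof}

From \eqref{uniform} we obtain
\begin{equation}\label{interpolation}
\|f\|_{X_\ep}^2\leq C\|f\|_\infty\|f\|_{X_{2\ep}}.
\end{equation}
The Bochner--Fej\'er polynomials of $f\in X_{2\ep}$ are bounded in $X_{2\ep}$, so they converge to $f$ in $X_\ep$.

Let $(\Gs)'$ be the space of continuous conjugate linear functionals on $\Gs$, with the weak$^*$ topology. It contains $\CA$ by means of $(\cdot,\cdot)_B$. By the density just observed, $f\in(\Gs)'$ is determined by its coefficients $\wh f_\xi=(f,e_\xi)$. Bessel's inequality for each $\Pi_jg$ shows that
$$
\sum_\xi e^{\ep'|\xi|^{1/s}}|\wh g_\xi|^2\leq C\|g\|_{X_\ep}^2
$$
for some $\ep'=\ep'(\ep)>0$. Hence $W^p_{s,0}\subseteq(\Gs)'$ for $1\leq p\leq2$, and the Fourier series of its elements converge weak$^*$.

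\section{Pseudodifferential operators on almost periodic Gevrey spaces}\label{secop}

For integers $n\geq0$ put
$$
\Omega_n(\xi)=n!\,\bigl(n+\eabs\xi^{1/s}\bigr)^{(s-1)n}.
$$

\begin{defn}\label{admissible}
A symbol $a\in APS^m_{\rho,\delta}$ is \emph{$s$-admissible} if, for some $C,M\geq0$,
$$
|\partial_x^\alpha a(x,\xi)|\leq C^{1+|\alpha|}\eabs\xi^M\Omega_{|\alpha|}(\xi),\qquad x,\xi\in\rd,\quad\alpha\in\mathbb N^d.
$$
For an amplitude we require this bound for both $\partial_x^\alpha a$ and $\partial_y^\alpha a$. We denote by $\cG$ the space of operators in $\cL$ with $s$-admissible symbols.
\end{defn}

If $\sigma\geq1$ and \eqref{range} holds, then for $|\alpha|=n$
\begin{equation}\label{compare}
(\alpha!)^\sigma\eabs\xi^{\delta n}\leq n!\,\bigl(n+\eabs\xi^{1/s}\bigr)^{(\sigma-1+s\delta)n}\leq\Omega_n(\xi).
\end{equation}
In that case \eqref{absolute} implies admissibility. In particular the symbols and amplitudes of index $s$ in \cite{ORW}, for which $\sigma=s(\rho-\delta)$, are $s$-admissible.

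\begin{prop}\label{matrix}
For $A\in\cL$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A\in\cG$.
\item[(ii)] $A$ is defined by an $s$-admissible amplitude.
\item[(iii)] There are $C,M,c>0$ such that
\begin{equation}\label{decay}
\|\Pi_jA\Pi_k\|\leq C\eabs k^Me^{-c|j-k|},\qquad j,k\in\mathbb Z^d.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Below, the exponent $M$ may increase from line to line.

Assume (ii), and let $A_l$ have the amplitude $\psi_l(\xi)a(x,y,\xi)$. The partial sums of $\sum_l\psi_l$ are bounded in $C_b^\infty$. Integration by parts in the oscillatory integral therefore shows that $\sum_lA_lf=Af$ uniformly for $f\in\CA^\infty$. The kernel of $\Pi_jA_l\Pi_k$ is
$$
\cK_{jlk}(x,y)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}\psi_l(\xi)\,a_{jk}(x,y,\xi)\,d\xi,
$$
where $a_{jk}=\psi_j(\xi+D_x)\psi_k(\xi-D_y)a$. We estimate it in two ways.

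First, integration by parts in $\xi$ bounds the kernel of $A_l$ by $C\eabs l^M\eabs{x-y}^{-2d-2}$. By \eqref{uniform} it follows that
\begin{equation}\label{bound1}
|\cK_{jlk}(x,y)|\leq C\eabs l^M\eabs{x-y}^{-2d-2}.
\end{equation}

Second, let $\tau=\max(|j-l|,|k-l|)$, and suppose that $\tau\geq4\sqrt d$ and $\xi\in\supp\psi_l$. The two multipliers defining $a_{jk}$ commute and are uniformly bounded on $L^\infty$. By Lemma \ref{geometry}, one of them vanishes on the ball about the origin of radius $r=c\tau(\tau+\eabs\xi^{1/s})^{s-1}$. For $n\leq\tau$, Lemma \ref{jackson} thus gives
$$
|a_{jk}(x,y,\xi)|\leq C^{n+1}\eabs\xi^Mr^{-n}\Omega_n(\xi)\leq C\eabs\xi^M(C_1n/\tau)^n
$$
with $C_1\geq1$. Taking $n=\lfloor\tau/(eC_1)\rfloor$ and integrating over $\supp\psi_l$, we get
\begin{equation}\label{bound2}
|\cK_{jlk}(x,y)|\leq C\eabs l^Me^{-c\tau}.
\end{equation}
For $\tau<4\sqrt d$ this follows from \eqref{bound1}. The geometric mean of \eqref{bound1} and \eqref{bound2} is integrable in $y$, so
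$$
\|\Pi_jA_l\Pi_k\|\leq C\eabs l^Me^{-c(|j-l|+|l-k|)}.
$$
Summation over $l$ proves (iii).

Assume (iii), let $a$ be the symbol of $A$, and fix $\xi$. We have $a(\cdot,\xi)=\sum_jg_j$, where $g_j=e_{-\xi}\Pi_jAe_\xi$. Put $\tau_j=|j-\Phi(\xi)|+\sqrt d$. Since $\Pi_ke_\xi=0$ unless $|k-\Phi(\xi)|\leq\sqrt d$, \eqref{decay} gives $\|g_j\|_\infty\leq C\eabs\xi^Me^{-c\tau_j}$. By Lemma \ref{geometry}, the spectrum of $g_j$ lies in the ball about the origin of radius
$$
C\tau_j(\tau_j+\eabs\xi^{1/s})^{s-1}\leq Cn(n+\eabs\xi^{1/s})^{s-1}(1+\tau_j/n)^s,\qquad n\geq1.
$$
Now $n^n\leq e^nn!$ and $(1+\tau_j/n)^{sn}\leq C^ne^{c\tau_j/2}$. Hence Bernstein's inequality yields
$$
\|\partial^\alpha g_j\|_\infty\leq C^{n+1}\eabs\xi^M\Omega_n(\xi)e^{-c\tau_j/2},\qquad|\alpha|=n.
$$
Summation over $j$ proves (i).
\end{proof}

Following \cite{ORW}, we call an operator \emph{regularizing} if it is continuous from $W^1_{s,0}$, with its natural Fr\'echet topology, to $\Gs$.

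\begin{cor}\label{algebra}
The space $\cG$ is an algebra closed under adjoints. Each $A\in\cG$ is bounded from $X_{2\ep}$ to $X_\ep$ for all small $\ep>0$. It is continuous on $\Gs$ and extends continuously to $(\Gs)'$. If $A,B\in\cG$ and $r>0$, then $A\chi_rB$ is regularizing and belongs to $\cL^{-\infty}$.
\end{cor}

\begin{proof}
The adjoint of $a(x,D)$ has the admissible amplitude $\overline{a(y,\xi)}$. By \eqref{resolution},
\begin{equation}\label{product}
\|\Pi_jAB\Pi_k\|\leq\sum_{l\sim l'}\|\Pi_jA\Pi_l\|\,\|\Pi_{l'}B\Pi_k\|,
\end{equation}
so estimates of the form \eqref{decay} are preserved under products. In the same way, for $\ep\leq c$,
$$
\|\Pi_jAf\|_\infty\leq C\sum_l\eabs l^Me^{-c|j-l|-2\ep|l|}\|f\|_{X_{2\ep}}\leq C_\ep e^{-\ep|j|}\|f\|_{X_{2\ep}}.
$$
Continuity on $\Gs$ follows from Lemma \ref{spaces}, and the extension is defined by $(Af,g)=(f,A^*g)$.

Finally, \eqref{decay} gives $\|\chi_rBe_\xi\|_\infty\leq Ce^{-c|\xi|^{1/s}}$. Summing the Fourier series, we see that $\chi_rB$ maps $W^1_{s,0}$ continuously to the functions in $\CA$ with spectrum in $\{|\xi|\leq r\}$. These are continuously included in $\Gs$. Also $A\chi_rB\in\cL^{-\infty}$, because $\chi_r\in\cL^{-\infty}$.
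\end{proof}

\section{Parametrices and the sharp range}\label{secpar}

\begin{defn}\label{classH}
We denote by $\cH$ the set of $A\in\cG$ for which there is $B\in\cG$ such that $I-BA$ and $I-AB$ have negative order.
\end{defn}

\begin{lem}\label{criterion}
Let $\delta<\rho$, and let $a\in APS^m_{\rho,\delta}$ be $s$-admissible and satisfy \eqref{hypo}. Suppose that either $s(1-\delta)>1$, or
\begin{equation}\label{relomega}
|\partial_x^\alpha a(x,\xi)|\leq C^{|\alpha|}\Omega_{|\alpha|}(\xi)|a(x,\xi)|,\qquad|\xi|\geq r_0.
\end{equation}
Then $a(x,D)\in\cH$, and $B$ can be chosen in $\cL^{-m_0}$.
\end{lem}

\begin{proof}
By \eqref{first}, it suffices to show that $b=\theta/a$ is admissible modulo $S^{-\infty}$.

Assume \eqref{relomega}. We differentiate $a\cdot a^{-1}=1$ and use $\binom nl\Omega_l\Omega_{n-l}\leq\Omega_n$. By induction on $n=|\alpha|\geq1$,
$$
|a|\,|\partial_x^\alpha a^{-1}|\leq\sum_{l=1}^n\binom nlC^l\Omega_l\,(2C)^{n-l}\Omega_{n-l}\leq(2C)^n\Omega_n.
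$$
So $b$ itself is admissible.

Assume instead that $\nu=1-1/s>\delta$, and set
$$
\tilde b(x,\xi)=\chi(\eabs\xi^{-\nu}D_x)b(x,\xi)=\int\check\chi(y)\,b(x-\eabs\xi^{-\nu}y,\xi)\,dy.
$$
This function is a.p.\ in $x$, and each of its derivatives is polynomially bounded in $\xi$, uniformly in $x$. Lemma \ref{jackson} gives $|b-\tilde b|\leq C_n\eabs\xi^{-m_0-n(\nu-\delta)}$ for every $n$. By interpolation between derivatives, $b-\tilde b\in S^{-\infty}$. Finally $\tilde b$ is admissible by Bernstein's inequality, since $\eabs\xi^{\nu n}\leq\Omega_n(\xi)$.
\end{proof}

We now pass from remainders of negative order to regularizing ones by a Neumann series. The argument is in the spirit of Taniguchi's estimates for multiple products \cite{Tan} and of the inversion of matrices with exponential decay \cite{Jaf}.

\begin{prop}\label{parametrix}
Let $A\in\cH$, and let $B\in\cL^\mu$ be as in Definition \ref{classH}. For every sufficiently large $r$ there are $E\in\cG\cap\cL^\mu$ and $K\in\cG$ such that
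\begin{equation}\label{leftpar}
EA=I-K\chi_r.
\end{equation}
Both $EA-I$ and $AE-I$ are regularizing and belong to $\cL^{-\infty}$.
\end{prop}

\begin{proof}
Replacing $B$ by $\sum_{l<n}(I-BA)^lB$ with $n$ large, we may suppose that $R=I-BA$ belongs to $\cG\cap\cL^{-d-2}$. Put $R_r=R(I-\chi_r)$ for $r\geq1$. Its symbol is $O(1/r)$ in $S^{-d-1}_{\rho,\delta}$. By \eqref{kernel}, $R_r$ has norm $O(1/r)$ on $L^2$ and on $\CA$. For large $r$, Lemma \ref{beals} shows that $T=(I-R_r)^{-1}\in\cL^0$. On $\CA^\infty$ this operator is given by the series $\sum_{n\geq0}R_r^n$, which converges in the operator norm of $\CA$.

We claim that $T\in\cG$ for large $r$. If $|k|$ is large, then $R\Pi_k=R_t\Pi_k$ with $t=c|k|^s$. Hence $\|\Pi_jR\Pi_k\|\leq C\eabs k^{-1}$ for all $j,k$. We take the geometric mean of this bound and \eqref{decay}, giving the latter the weight $1/(2M+2)$. For some $\gamma>0$ this yields
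$$
\|\Pi_jR\Pi_k\|\leq C\eabs k^{-1/2}e^{-2\gamma|j-k|}.
$$
The operator $\Pi_jR_r\Pi_k=\Pi_jR\Pi_k(I-\chi_r)$ vanishes when $\eabs k^s\leq cr$, and $\|\chi_r\|$ does not depend on $r$. Consequently
$$
\|\Pi_jR_r\Pi_k\|\leq\eta_re^{-2\gamma|j-k|},\qquad\eta_r=Cr^{-1/(2s)}.
$$
Let $C_1=3^de^{\gamma\sqrt d}\sum_le^{-\gamma|l|}$. Induction with \eqref{product} gives
$$
\|\Pi_jR_r^n\Pi_k\|\leq(C_1\eta_r)^ne^{-\gamma|j-k|},\qquad n\geq1.
$$
Once $C_1\eta_r<1$ we may sum over $n$, and Proposition \ref{matrix} proves the claim.

Since $BA=(I-R_r)-R\chi_r$, we get \eqref{leftpar} with $E=TB$ and $K=TR$. The same construction for $A^*$ gives $E',K'\in\cG$ such that $AE'=I-\chi_rK'$. Computing $EAE'$ in two ways, we find $E=E'+E\chi_rK'-K\chi_rE'$. Thus
$$
AE-I=-\chi_rK'+AE\chi_rK'-AK\chi_rE',
$$
and Corollary \ref{algebra} completes the proof.
\end{proof}

It follows that $\cH$ is closed under products as well as adjoints.

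\begin{thm}\label{lowfreq}
Let $A\in\cH$. There is $r>0$ such that, for every $f\in(\Gs)'$,
$$
f\in\Gs\quad\Longleftrightarrow\quad Af\in\Gs\ \text{ and }\ \chi_rf\in\CA.
$$
The condition $\chi_rf\in\CA$ holds if $f\in\CA$, and also if $\sum_{|\xi|<r}|\wh f_\xi|<\infty$. In particular $A$ satisfies \eqref{regularity}.
\end{thm}

\begin{proof}
Necessity follows from Corollary \ref{algebra}. Conversely, if $\chi_rf\in\CA$, then $\chi_rf$ has bounded spectrum and so lies in $\Gs$. Hence $f=EAf+K\chi_rf\in\Gs$. The remaining assertions hold because $\chi_r$ preserves $\CA$ and multiplies $\wh f_\xi$ by $\chi(\xi/r)$.
\end{proof}

We can now state the result on the range of parameters.

\begin{thm}\label{sharp}
Let $\sigma,s\geq1$.
\begin{enumerate}
\item[(i)] If $s(1-\delta)\geq\sigma$ and $a\in APS^m_{\rho,\delta}$ satisfies \eqref{absolute}, then $A=a(x,D)$ is continuous on $\Gs$ and on $(\Gs)'$. The same holds for amplitudes that satisfy \eqref{absolute} in $x$ and in $y$.
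\item[(ii)] Suppose in addition that $\delta<\rho$ and that the symbol $a$ satisfies \eqref{hypo}. If $s(1-\delta)=1$, assume also \eqref{relative}. Then $A\in\cH$. Thus $A$ has a two-sided parametrix of order $-m_0$ with regularizing remainders, and \eqref{regularity} holds.
\item[(iii)] If $s(1-\delta)<\sigma$ or $\delta=\rho$, there are a symbol $a\in APS^0_{\rho,\delta}$ satisfying \eqref{hypo}, \eqref{absolute} and \eqref{relative} with $m=m_0=0$, and a smooth periodic $f\notin\Gs$, such that $Af$ is a trigonometric polynomial. If $s(1-\delta)<\sigma$, one can also arrange that $A\Gs\not\subseteq\Gs$.
\item[(iv)] If $s(1-\delta)=\sigma=1$, hypothesis \eqref{relative} cannot be omitted from \textup{(ii)}.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from \eqref{compare}, Proposition \ref{matrix} and Corollary \ref{algebra}. Part (ii) follows from \eqref{compare}, Lemma \ref{criterion}, Proposition \ref{parametrix} and Theorem \ref{lowfreq}. Parts (iii) and (iv) are proved by the next three examples.
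\end{proof}

In the examples we write $\omega=(1,0,\dots,0)$. We use that a periodic function belongs to $\Gs$ exactly when $|\wh f_\xi|\leq Ce^{-c|\xi|^{1/s}}$.

\begin{example}
Let $s(1-\delta)<\sigma$. For $n\geq2$ put
$$
\la_n=n!,\qquad t_n=(\la_{n+1}\la_n^{-\delta})^{1/\sigma}=(n+1)^{1/\sigma}\la_n^{(1-\delta)/\sigma}.
$$
Then $t_2+\dots+t_n=o(\la_n^{1/s})$. Take a bounded sequence $\phi_n\in C_c^\infty(\{|\xi-\omega|<1/4\})$ with $0\leq\phi_n\leq1$ and $\phi_n(\omega)=1$. Set $a=1-q$, where
$$
q(x,\xi)=\sum_{n\geq2}e^{-2t_n}e^{i(\la_{n+1}-\la_n)x_1}\phi_n(\xi/\la_n).
$$
The terms have disjoint supports, so $|a|\geq1/2$. Moreover
$$
\la_{n+1}^k=t_n^{\sigma k}\la_n^{\delta k}\leq\sigma^{\sigma k}(k!)^\sigma e^{t_n}\la_n^{\delta k}.
$$
Hence $a\in APS^0_{1,\delta}$ has the properties listed in (iii), and
$$
q(x,D)e^{i\la_nx_1}=e^{-2t_n}e^{i\la_{n+1}x_1}.
$$
The function $g=\sum_n\exp(-\la_n^{1/s})e^{i\la_nx_1}$ is in $\Gs$. The coefficient of $q(x,D)g$ at $\la_{n+1}\omega$ is $\exp(-o(\la_{n+1}^{1/s}))$, so $Ag\notin\Gs$. Likewise
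$$
f=\sum_{n\geq2}\exp\Bigl(-2\sum_{2\leq l<n}t_l\Bigr)e^{i\la_nx_1}
$$
is smooth and not in $\Gs$, while $Af=e^{2ix_1}$.

If $\delta<\rho$, the example can be placed in the hypoelliptic class of \cite[Definition 5.11]{ORW} with index $t=\sigma/(\rho-\delta)$. That class requires bounds of analytic type for $\partial_\xi^\beta$ when $\eabs\xi$ exceeds a multiple of $|\beta|^t$. To get them, form $\phi_n$ by convolving a fixed cut-off with $\lfloor t_n\rfloor$ mollifiers of width $c/t_n$. Then
$$
|\partial^\beta\phi_n|\leq(Ct_n)^{|\beta|}\leq(Cd)^{|\beta|}\beta!\,e^{t_n},\qquad|\beta|\leq t_n.
$$
On the support of the $n$th term, $\eabs\xi\geq2|\beta|^t$ implies $|\beta|\leq\la_n^{1/t}\leq t_n$. The two factors $e^{t_n}$ are absorbed by $e^{-2t_n}$.
\end{example}

\begin{example}
Let $\delta=\rho$. Put $\mu_n=\lceil2^{n\delta}\rceil$ and
$$
\phi_{n,l}(\xi)=\chi\bigl(2\mu_n^{-1}(\xi-(2^n+l\mu_n)\omega)\bigr),\qquad l=-1,0,1.
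$$
These functions have disjoint supports for $n\geq n_0$, if $n_0$ is large. The symbol
$$
a(x,\xi)=1+\sum_{n\geq n_0}\Bigl(\frac i2e^{i\mu_nx_1}\phi_{n,-1}(\xi)-4i\cos(\mu_nx_1)\phi_{n,0}(\xi)\Bigr)
$$
belongs to $APS^0_{\delta,\delta}$ and has real part at least $1/2$. It satisfies \eqref{hypo}, \eqref{absolute} and \eqref{relative} with $\sigma=1$. Direct computation shows that $A$ annihilates $u_n=e^{i2^nx_1}(2\cos(\mu_nx_1)-i/2)$. Thus $f=\sum_{n\geq n_0}e^{-n^2}u_n$ is a smooth solution of $Af=0$ that lies in no space $\Gs$.
\end{example}

\begin{example}
Let $s(1-\delta)=1$. Take a smooth dyadic partition $\phi_n\geq0$, $n\geq1$, with $\supp\phi_n\subseteq\{2^{n-1}\leq|\xi|\leq2^{n+1}\}$, whose sum is at most one and equals one for $|\xi|\geq2$. Set $a=1-q$, where
$$
q(x,\xi)=\sum_{n\geq1}e^{-\sqrt n}e^{ik_nx_1}\phi_n(\xi),\qquad k_n=n\lceil2^{n\delta}\rceil.
$$
Since $|q|\leq1/e$ and $n^ke^{-\sqrt n}\leq C_k$, the symbol $a$ is elliptic in $APS^0_{1,\delta}$. Since $n^k\leq k!\,e^n$, it satisfies \eqref{absolute} with $\sigma=1$ and $m=2$. The function $f=\sum_{l\geq0}q(x,D)^le^{2ix_1}$ has nonnegative summable Fourier coefficients, and $Af=e^{2ix_1}$.

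These coefficients are sums over paths starting at $2$. From $\nu$, a path jumps to $\nu+k_n$ with probability $\phi_n(\nu\omega)$ and acquires the weight $e^{-\sqrt n}$. Until it first reaches $[2^N,\infty)$ it uses only indices $n\leq N$, each at most $1+2^{n+1}/k_n$ times. The paths stopped at that moment have total probability one. Therefore
$$
\sum_{\nu\geq2^N}\wh f_{\nu\omega}\geq\exp\Bigl(-\sum_{n\leq N}\sqrt n\,\bigl(1+2^{1+n/s}/n\bigr)\Bigr)=\exp\bigl(-o(2^{N/s})\bigr).
$$
So $f\in W^1_{s,0}\setminus\Gs$.
\end{example}

\section{Regularity in the dual space}\label{secdual}

We next decide when the low frequency condition in Theorem \ref{lowfreq} is superfluous.

\begin{thm}\label{dual}
For $A\in\cH$ the following are equivalent.
\begin{enumerate}
\item[(a)] If $f\in(\Gs)'$ and $Af\in\Gs$, then $f\in\Gs$.
\item[(b)] For some $p\in(1,2]$, the conditions $\sum_\xi|\wh f_\xi|^p<\infty$ and $Af\in\Gs$ imply $f\in\CA$.
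\item[(c)] The estimate \eqref{lower} holds for some $C,N\geq0$.
\item[(d)] $A$ has a left inverse in $\cG$.
\item[(e)] $A^*$ maps $\Gs$ onto $\Gs$.
\end{enumerate}
\end{thm}

For the proof we fix $E,K,r$ as in \eqref{leftpar} and put $F=K\chi_r$. Then $F\in\cL^{-\infty}$ is bounded from $\CA$ to $X_\ep$ for small $\ep$, and
\begin{equation}\label{factor}
I-F=EA,\qquad AF=(I-AE)A.
\end{equation}
The following lemma uses the familiar method of slowly varying weights, cf.\ \cite{Sjo}.

\begin{lem}\label{exponent}
Suppose that, for $q=1$ or $q=\infty$,
\begin{equation}\label{lq}
\|u\|_{L^q}\leq C\bigl(\|u-Fu\|_{L^q}+\|AFu\|_{L^q}\bigr),\qquad u\in\sS.
\end{equation}
Then \eqref{lower} holds.
\end{lem}

\begin{proof}
Let $w_y(x)=\eabs{\eta(x-y)}^{-d-1}$, where $0<\eta\leq1$. Then
$$
|w_y(x)-w_y(x')|\leq C\eta\eabs{x-x'}^{d+2}w_y(x').
$$
By \eqref{kernel}, $\|[S,w_y]u\|_{L^q}\leq C\eta\|w_yu\|_{L^q}$ for $S=F$ and $S=AF$, uniformly in $y$. We apply \eqref{lq} to $w_yu$ and fix $\eta$ so small that the commutators are absorbed. Using \eqref{kernel} once more, we get
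$$
|Fu(y)|\leq C\|w_yu\|_{L^q}\leq C\bigl(\|w_y(u-Fu)\|_{L^q}+\|w_yAFu\|_{L^q}\bigr).
$$
For $v\in\sS$ we have $\int\|w_yv\|_{L^q}^2\,dy\leq C\|v\|_{H^d}^2$. This is Young's inequality when $q=1$. When $q=\infty$ it follows from the Sobolev bound $\|w_yv\|_\infty\leq C\sum_{|\alpha|\leq d}\|w_y\partial^\alpha v\|_{L^2}$. Hence
$$
\|u\|_{L^2}\leq\|u-Fu\|_{L^2}+\|Fu\|_{L^2}\leq C\bigl(\|u-Fu\|_{H^d}+\|AFu\|_{H^d}\bigr),
$$
and \eqref{factor} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
By Corollary \ref{algebra}, (d) implies (a) and (e). Clearly (a) implies (b).

\emph{(b) implies (c).} Fix $\ep$ so small that $A:X_{4\ep}\to X_{2\ep}$ and $F:\CA\to X_{8\ep}$ are bounded. Since $A$ is weak$^*$ continuous, the space of $f$ with $\wh f\in\ell^p$ and $Af\in X_\ep$ is complete in its graph norm. By (b) it is contained in $\CA$, and the inclusion is closed, as one sees from the Fourier coefficients. Thus
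\begin{equation}\label{closedgraph}
\|f\|_\infty\leq C\bigl(\|\wh f\|_{\ell^p}+\|Af\|_{X_\ep}\bigr)
\end{equation}
for all trigonometric polynomials $f$.

We remove the first term on the right by splitting each frequency into many nearby ones. Given $f$ and $x_0\in\rd$, choose distinct $\zeta_1,\dots,\zeta_n$ with $|\zeta_l|\leq1/n$, and put
$$
f_n(x)=\frac1n\sum_{l=1}^ne^{i\zeta_l\cdot(x-x_0)}f(x).
$$
Then $f_n(x_0)=f(x_0)$, while $\|\wh{f_n}\|_{\ell^p}\leq n^{1/p-1}\|\wh f\|_{\ell^1}\to0$. By \eqref{interpolation},
$$
\|Af_n\|_{X_\ep}^2\leq C\sup_{|\zeta|\leq1/n}\|A(e_\zeta f)\|_\infty\|e_\zeta f\|_{X_{4\ep}}.
$$
Both factors on the right are continuous in $\zeta$. Indeed,
$$
e_{-\zeta}A(e_\zeta f)=\sum_\xi\wh f_\xi\,a(\cdot,\xi+\zeta)e_\xi
$$
is a finite sum, and the same formula applies to the finitely many $\Pi_j$ involved. Applying \eqref{closedgraph} to $f_n$ and letting $n\to\infty$, we obtain
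$$
\|f\|_\infty^2\leq C\|Af\|_\infty\|f\|_{X_{4\ep}}.
$$
By Bochner--Fej\'er approximation this extends to $f\in X_{8\ep}$. For $f=FU$ with $U\in\CA$ it gives $\|FU\|_\infty^2\leq C\|AFU\|_\infty\|U\|_\infty$. With $T_1=I-F$ and $T_2=AF$ it follows that
\begin{equation}\label{apbound}
\|U\|_\infty\leq C\bigl(\|T_1U\|_\infty+\|T_2U\|_\infty\bigr),\qquad U\in\CA.
\end{equation}

It remains to transfer \eqref{apbound} to a given $u\in\sS$. The functions $T_i^{(t)}u$, $t\in\rd$, form a bounded set in $\sS$. By \eqref{precompact},
$$
h(t)=\|T_1^{(t)}u\|_\infty+\|T_2^{(t)}u\|_\infty
$$
is almost periodic. So is $\gamma(t)=\max(0,1-|h(t)-h(0)|/\eta)$, for $\eta>0$. Set
$$
U_n=\sum_{t\in n\mathbb Z^d}\gamma(t)u(\cdot-t),\quad\text{so that}\quad T_iU_n=\sum_{t\in n\mathbb Z^d}\gamma(t)(T_i^{(t)}u)(\cdot-t).
$$
If $\gamma$ is replaced by $e_\xi$, the first sum is $e_\xi$ times a periodic function. Hence $U_n\in\CA$ by uniform approximation of $\gamma$. As $n\to\infty$, $U_n\to u$ pointwise. In the sum for $T_iU_n(x)$, a lattice point nearest to $x$ contributes at most $h(0)+\eta$, and the others contribute $o(1)$ uniformly in $x$. Thus \eqref{apbound} gives $\|u\|_\infty\leq2C(h(0)+\eta)$. Letting $\eta\to0$ we obtain \eqref{lq} with $q=\infty$, and Lemma \ref{exponent} yields (c).

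\emph{(e) implies (c).} If $g\in\CA$, then $F^*g\in\CA$ has bounded spectrum. So $F^*g=A^*v$ for some $v\in\Gs$, and for $u\in\sS$
$$
\Bigl|\int Fu\,\overline g\,dx\Bigr|=\Bigl|\int Au\,\overline v\,dx\Bigr|\leq\|v\|_\infty\|Au\|_{L^1}.
$$
By the uniform boundedness principle on $\CA$, the left side is at most $C\|g\|_\infty\|Au\|_{L^1}$. Continuous periodic functions $g$ of arbitrary period suffice to compute an $L^1$ norm, so $\|Fu\|_{L^1}\leq C\|Au\|_{L^1}$. We apply this to $Fu$ and use $u=(I+F)(u-Fu)+F(Fu)$. This gives \eqref{lq} with $q=1$, and hence (c).

\emph{(c) implies (d).} Let $\nu>0$ exceed the order of $A$. Since $AF\in\cL^{-\infty}$, interpolation between $H^{N+1}$ and $H^{-\nu}$ gives
$$
\|Fu\|_{L^2}\leq C\|AFu\|_{H^N}\leq\tfrac12\|u\|_{L^2}+C\|AFu\|_{H^{-\nu}}.
$$
As $u=EAu+Fu$ and $AFu=Au-A(EAu)$, we get
$$
\|u\|_{L^2}\leq C\bigl(\|EAu\|_{L^2}+\|Au\|_{H^{-\nu}}\bigr).
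$$
Thus the self-adjoint operator
$$
T=(EA)^*EA+A^*\eabs D^{-2\nu}A\in\cG
$$
is invertible on $L^2$. Since $T-I$ has negative order, $T\in\cH$, and $T^{-1}\in\cL^0$ by Lemma \ref{beals}. Proposition \ref{parametrix} gives $E_1T=I-K_1\chi_t$ for some $t$ and $E_1,K_1\in\cG$. This identity and its adjoint imply
$$
T^{-1}=E_1+K_1\chi_tE_1^*+K_1(\chi_tT^{-1}\chi_t)K_1^*.
$$
The operator in parentheses satisfies \eqref{decay}, since only finitely many of its blocks are nonzero. Hence $T^{-1}\in\cG$, and $T^{-1}((EA)^*E+A^*\eabs D^{-2\nu})$ is a left inverse of $A$ in $\cG$.
\end{proof}

To pass from left inverses to inverses we use the trace of Coburn, Moyer and Singer and of Shubin \cite{CMS,Sh79}. For $T\in\cL$ of order less than $-d$ it is
$$
\Tr T=(2\pi)^{-d}\int(Te_\xi,e_\xi)_B\,d\xi=\mathscr M_x\,\cK_T(x,x).
$$
The first formula shows that $\Tr T^*=\overline{\Tr T}$, that $\Tr(T^*T)=0$ only if $T=0$, and that the trace is unchanged by conjugation with $\eabs D^t$. If $S$ and $T$ both have order less than $-d$, then
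$$
\Tr(ST)=\int\mathscr M_x\bigl(\cK_S(x,x+z)\cK_T(x+z,x)\bigr)\,dz=\Tr(TS).
$$
Writing $ST=(S\eabs D^{-t})(\eabs D^tT)$, we see that $\Tr(ST)=\Tr(TS)$ whenever the sum of the orders is less than $-2d$.

We also need the theorem of Bohr and van Kampen \cite{vK}: if $g\in\CA$ and $\inf|g|>0$, then $g=e_\la e^\phi$ with $\phi\in\CA$ and a unique $\la\in\rd$, called the mean motion of $g$. If $\tilde g\in\CA$ and $\|\tilde g/g-1\|_\infty<1$, then $\tilde g/g$ has an a.p.\ logarithm, so $\tilde g$ has the same mean motion as $g$. Under \eqref{hypo}, the mean motion $\la(\xi)$ of $a(\cdot,\xi)$ is therefore locally constant on $\{|\xi|\geq r_0\}$. It is constant if $d\geq2$.

\begin{lem}\label{index}
Let $\delta<\rho$, let $a\in APS^m_{\rho,\delta}$ satisfy \eqref{hypo}, and suppose that $\la(\xi)=\la$ is constant. Then there is $B\in\cL$ such that $R=I-BA$ and $S=I-AB$ have negative order and $\Tr R^n=\Tr S^n$ for all large $n$.
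\end{lem}

\begin{proof}
For $|\xi|\geq r_0$ write $a(x,\xi)=a(0,\xi)e^{i\la\cdot x+\phi(x,\xi)}$, with $\phi(\cdot,\xi)\in\CA$ and $\phi(0,\xi)=0$. The function $\phi$ is smooth, and \eqref{hypo} gives
$$
|\partial_x^\alpha\partial_\xi^\beta\phi|\leq C_{\alpha\beta}\eabs\xi^{\delta|\alpha|-\rho|\beta|},\qquad|\alpha|+|\beta|\geq1.
$$
Integration in $\xi$ gives $|\phi|\leq C\eabs\xi$. For $0\leq t\leq1$ set $a_t=a(0,\xi)e^{i\la\cdot x+t\phi}$. Since $|a_t|=|a(0,\xi)|^{1-t}|a|^t$, these symbols have order $m$ and satisfy \eqref{hypo}, uniformly in $t$.

Let $A_t$ and $B_t$ have the symbols $\theta a_t+t(1-\theta)a$ and $\theta/a_t$. Then $A_1=A$. Differentiation in $t$ multiplies $a_t^{\pm1}$ by $\pm\phi$, so $A_t$ and $B_t$ are $C^1$ families in some fixed $\cL^\mu$. By \eqref{first}, $R_t=I-B_tA_t$ and $S_t=I-A_tB_t$ are bounded in $\cL^{\delta-\rho}$. For large $n$, the operators $R_t^n$, $S_t^n$ and their $t$-derivatives are thus bounded in $\cL^{-d-1}$, and we may differentiate under the trace. Using $A_tR_t=S_tA_t$ and $R_tB_t=B_tS_t$, we find
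\begin{align*}
\frac d{dt}\Tr R_t^n&=-n\Tr\bigl(R_t^{n-1}(\dot B_tA_t+B_t\dot A_t)\bigr)\\
&=-n\Tr\bigl(S_t^{n-1}(A_t\dot B_t+\dot A_tB_t)\bigr)=\frac d{dt}\Tr S_t^n.
\end{align*}
At $t=0$ we have $A_0=e_\la\,q(D)$ and $B_0=e_{-\la}\,\tilde q(D)$ for certain multipliers $q,\tilde q$. The symbols of $R_0$ and $S_0$ are $1-\tilde q(\xi+\la)q(\xi)$ and $1-\tilde q(\xi)q(\xi-\la)$. They are translates of each other, so $\Tr R_0^n=\Tr S_0^n$. Take $B=B_1$.
\end{proof}

\begin{thm}\label{invertible}
Let $\delta<\rho$, and let $A\in\cH$ have a symbol satisfying \eqref{hypo}. If $d=1$, suppose that $\la(r_0)=\la(-r_0)$. Then \textup{(a)--(e)} are equivalent to each of the following.
\begin{enumerate}
\item[(f)] $A$ maps $\Gs$ onto $\Gs$.
\item[(g)] $A$ is invertible in $\cG$, and hence an automorphism of $\Gs$ and of $(\Gs)'$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (g) implies all the other conditions. Suppose that $A$ has a left inverse of order $\mu$. For $u\in\sS$,
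$$
\|u\|_{H^{-\mu}}^2\leq C\|Au\|_{L^2}^2\leq C\|A^*Au\|_{H^\mu}\|u\|_{H^{-\mu}}.
$$
Combined with a parametrix of $A^*A\in\cH$, this proves \eqref{lower} for $A^*A$. By Theorem \ref{dual}, $A^*A$ has a left inverse in $\cG$, which is two-sided because $A^*A$ is self-adjoint. Put $L=(A^*A)^{-1}A^*$ and $Q=I-AL$. Then $LA=I$, $Q=Q^*Q$ and $QA=0$. With $R,S$ from Lemma \ref{index}, we get $Q=QS=QS^n$ for all $n$. Thus $Q\in\cL^{-\infty}$, and for large $n$
$$
\Tr Q=\Tr S^n-\Tr(ALS^n)=\Tr S^n-\Tr(LS^nA)=\Tr S^n-\Tr R^n=0.
$$
Hence $Q=0$, and (d) implies (g).

If (f) holds, then $A^*$ has a left inverse in $\cG$ by Theorem \ref{dual}. The conclusion of Lemma \ref{index} passes to $A^*$ by taking adjoints. So the preceding argument shows that $A^*$, and therefore $A$, is invertible in $\cG$.
\end{proof}

\begin{example}
The hypothesis for $d=1$ cannot be omitted. Take smooth real functions $\theta_\pm$ on $\mathbb R$ with $\theta_+^2+\theta_-^2=1$ and $\theta_\pm(\xi)=1$ for $\pm\xi\geq1$. The elliptic operator $A=\theta_-(D)+e^{3ix}\theta_+(D)$ belongs to $\cH$ for all $s$. It satisfies (a)--(e), since $A^*A=I$. It is not surjective, since $A^*e_{3/2}=0$.
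\end{example}

\section{Applications to differential operators}\label{secdiff}

Let $P=\sum_{|\gamma|\leq m}c_\gamma(x)D^\gamma$ have symbol $p$ and coefficients $c_\gamma\in\Gs$. This regularity of the coefficients is necessary for $P$ to preserve $\Gs$, as one sees by applying $P$ to exponentials. We have
\begin{equation}\label{coefficients}
|\partial_x^\alpha p(x,\xi)|\leq C^{n+1}(n!)^s\eabs\xi^m,\qquad n=|\alpha|.
\end{equation}
Since $(n!)^s\leq\Omega_n$, it follows that $P\in\cG$.

\begin{thm}\label{differential}
If $p$ satisfies \eqref{hypo} with $\delta<\rho$, and $s(1-\delta)\geq1$, then $P\in\cH$. In particular $P$ satisfies \eqref{regularity} and the conclusions of Theorems \ref{lowfreq} and \ref{dual}.
\end{thm}

\begin{proof}
By Lemma \ref{criterion} it suffices to verify \eqref{relomega}.

Let $s>1$, and fix an integer $N\geq0$ with $(1-1/s)N\geq m-m_0$. For $n=|\alpha|\leq N$, \eqref{relomega} follows from \eqref{hypo} and $\eabs\xi^{\delta n}\leq\Omega_n(\xi)$. For $n>N$ it follows from \eqref{coefficients}, the lower bound for $|p|$, and
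$$
\Omega_n(\xi)\geq n!\,n^{(s-1)(n-N)}\eabs\xi^{(1-1/s)N}\geq C^{-n}(n!)^s\eabs\xi^{m-m_0}.
$$

Let $s=1$, so that $\delta=0$. Let $V$ be the finite-dimensional span of the coefficients, and consider the compact set
$$
\Sigma=\{g\in V:\ \|g\|_\infty=1,\ |\nabla g|\leq C_1|g|\text{ on }\rd\}.
$$
For $g\in\Sigma$, the set where $|g|>1/2$ is relatively dense, and $|g(x)|\geq e^{-C_1|x-y|}|g(y)|$ by Gronwall's inequality. Thus $\inf|g|>0$, and by compactness this holds uniformly on $\Sigma$. If $C_1$ is large, \eqref{hypo} shows that $p(\cdot,\xi)/\|p(\cdot,\xi)\|_\infty\in\Sigma$ for $|\xi|\geq r_0$. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_{1,h}$ are equivalent on $V$ for large $h$. Hence
$$
|\partial_x^\alpha p(x,\xi)|\leq Ch^{|\alpha|}\alpha!\,\|p(\cdot,\xi)\|_\infty\leq Ch^{|\alpha|}\alpha!\,|p(x,\xi)|,
$$
which gives \eqref{relomega}.
\end{proof}

The condition on $s$ is sharp, even for trigonometric polynomial coefficients. We use a periodic variant of the classical operators $1+|x|^{2k}(-\Delta)^l$.

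\begin{example}
Let $s(1-\delta)<1$. Choose positive integers $k,l$, with $k$ odd, such that $\delta'=2l/k$ satisfies $1-1/s<\delta'\leq\delta$. Set
$$
P=I+\Delta^l\circ\sin^{2k}(x_1)\,\Delta^l,\qquad p_0=1+\sin^{2k}(x_1)|\xi|^{4l}.
$$
Since $4l=2k\delta'$, we have $|\partial^n\sin^{2k}x_1|\,|\xi|^{4l}\leq C_np_0|\xi|^{\delta'n}$ for $|\xi|\geq1$. Hence $p=p_0(1+O(|\xi|^{\delta'-1}))$, and $p$ satisfies \eqref{hypo} with $m_0=0$ and type $(1,\delta')$.

On $2\pi$-periodic functions of $x_1$, the operator $P$ is symmetric and $P\geq I$. So the equation $Pf=(-1)^l\sin^{2l}x_1$ has a periodic $L^2$ solution $f(x_1)$, which is smooth by hypoellipticity. Substitute $x_1=iy$ in the Taylor series at the origin. The equation becomes
$$
(I-Q)f=\sinh^{2l}y,\qquad Q=\partial_y^{2l}\circ\sinh^{2k}(y)\,\partial_y^{2l}.
$$
The operator $Q$ raises the order of vanishing by at least $\mu=2k-4l>0$. Thus the Taylor series of $f$ is $\sum_nQ^n\sinh^{2l}y$, and all terms have nonnegative coefficients. The leading coefficient of $Qy^{2l+\mu j}$ is a product of $4l$ integers larger than $j$. Hence the coefficient of $y^{2l+\mu n}$ in $f$ is at least $(n!)^{4l}$. If $f\in\Gs$, it is at most $C^{n+1}(n!)^{\mu(s-1)}$. This would force $4l\leq\mu(s-1)$, that is, $\delta'\leq1-1/s$. So $f\notin\Gs$.
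\end{example}

Recall that $P$ has constant strength if the functions $\xi\mapsto\sum_\beta|\partial_\xi^\beta p(x,\xi)|$ are comparable for any two values of $x$.

\begin{thm}\label{strength}
Let $s\geq1$, and let $P$ have constant strength and coefficients in $\Gs$. Suppose that $P_0=p(x_0,\cdot)$ is a hypoelliptic polynomial for some $x_0$, and that $|p(x,\xi)|\geq c|P_0(\xi)|$ for all $x$ and all $|\xi|\geq r_0$. Then $P\in\cH$ for $\delta=0$ and some $\rho>0$, so $P$ satisfies \eqref{regularity}. Moreover, conditions \textup{(a)--(g)} are equivalent for $P$ in every dimension.
\end{thm}

\begin{proof}
Write $p(x,\xi)=\sum_jb_j(x)P_j(\xi)$, where the $P_j$ form a basis of the polynomials weaker than $P_0$. The $b_j$ are linear combinations of the coefficients of $P$. Since $P_0$ is hypoelliptic, there is $\rho\in(0,1]$ such that
$$
|P_0(\xi)|\geq c,\qquad|\partial^\beta P_j(\xi)|\leq C|P_0(\xi)|\eabs\xi^{-\rho|\beta|}
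$$
for large $|\xi|$; see \cite[Section 3.3]{Rod} or \cite[Section 6]{ORW}. Thus \eqref{hypo} holds with $\delta=0$, and Theorem \ref{differential} applies for every $s\geq1$.

The last assertion follows from Theorem \ref{invertible}. If $d=1$ and $m=\deg P_0$, then $\xi^{-m}p(\cdot,\xi)\to c_m$ uniformly as $\xi\to\pm\infty$, and $\inf|c_m|>0$. So both mean motions equal that of $c_m$, as that theorem requires.
\end{proof}

In \cite[Theorem 6.4]{ORW} the coefficients are analytic, $P_0$ is $s$-hypoelliptic (that is, $s\rho\geq1$), and $f\in W^1_{s,0}$. Corollary 6.5 there is stated without the second restriction, but rests on that theorem. Theorem \ref{strength} removes the first two restrictions and decides when the third can be removed.

\begin{example}
Let $P$ be uniformly elliptic of order $m>0$ with coefficients in $\Gs$, for instance $P=-\Delta+V$ with $V\in\Gs$, and let $z\in\mathbb C$. Then
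$$
f\in(\Gs)',\quad(P-z)f\in\Gs\quad\Longrightarrow\quad f\in\Gs
$$
holds if and only if $z$ lies outside the spectrum of $P$ on $L^2(\rd)$. Indeed, \eqref{lower} holds for $P-z$ when $z$ is outside the spectrum. Conversely, an inverse $L\in\cG$ of $P-z$ satisfies $L=E+K\chi_rL\in\cL^{-m}$, so it inverts $P-z:H^m\to L^2$. For $z$ in the spectrum and each $1<p\leq2$, there is a Besicovitch function $f\notin\CA$ with $\wh f\in\ell^p$ and $(P-z)f\in\Gs$.
\end{example}

\end{document}
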